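\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\ytableausetup{centertableaux,boxsize=1.25em}

\newcommand{\Qsym}{\mathsf{QSym}}
\newcommand{\Nsym}{\mathsf{NSym}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Sorting and the dual immaculate modules]{Sorting and the indecomposable
modules for the dual immaculate basis}
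\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce both the characteristic and the indecomposability of the dual
immaculate $0$-Hecke modules from the rank of a sorting operator.
\end{abstract}

\maketitle

\section{Introduction}

Schur functions record the irreducible representations of the symmetric group,
and their monomial coefficients, the Kostka numbers, are the dimensions of the
subspaces fixed by Young subgroups. The dual immaculate functions $\fS^*_\alpha$
of \cite{BBSSZ1} are quasi-symmetric analogues of Schur functions. Their monomial
coefficients $K_{\alpha,\beta}$ count immaculate tableaux.

In \cite[Theorems 3.5 and 3.12]{BBSSZ2}, Berg, Bergeron, Saliola, Serrano and
Zabrocki showed that $\fS^*_\alpha$ is the characteristic of an indecomposable
module $\cV_\alpha$ for the $0$-Hecke algebra. To find the characteristic, they
carry the action over to standard immaculate tableaux, order these tableaux to
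get a composition series, and quote the fundamental expansion of $\fS^*_\alpha$
from \cite[Proposition 3.37]{BBSSZ1}. For indecomposability they give a separate
analysis of the idempotent endomorphisms. Searles \cite{Searles} treats the
extended Schur functions along the same lines. A second route to
indecomposability, due to Choi, Kim, Nam and Oh \cite{CKNO} and to Bardwell and
Searles \cite{BS}, realizes $\cV_\alpha$ as a quotient of one of Norton's
projective indecomposable modules.

The purpose of this paper is to get both statements from one observation
(Proposition~\ref{prop:rank}): \emph{sorting the blocks of a word, with block
lengths $\beta$, is a projection of rank $K_{\alpha,\beta}$ on $\cV_\alpha$.}
Letting $\beta$ vary gives the characteristic (Theorem~\ref{thm:char}). Taking
$\beta=\alpha$, where the rank is one, gives indecomposability
(Theorem~\ref{thm:indec}). Standard tableaux and their descents, the order on
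them, the fundamental expansion, endomorphisms and projective modules all drop
out. The only fact about $0$-Hecke modules that we quote is the list of
irreducibles, which is needed to define the characteristic.

\subsection{Acknowledgements}
The module $\cV_\alpha$, its generator, and the idea of recognizing this
generator by the operators that fix it come from \cite{BBSSZ2}.
Lemma~\ref{lem:coeff} is an elementary form of the duality between projective and
irreducible modules in \cite{DKLT,KT}. The view of the $0$-Hecke generators as
steps of bubble sort is classical (see for instance \cite{HST}), as are the
encoding of tableaux used for Young's rule \cite{Sagan} and the use of a rank one
idempotent to detect a unique maximal submodule. What we add is the application
of these tools to $\cV_\alpha$ through Proposition~\ref{prop:rank}. Everything we
need about $\cV_\alpha$ is proved below.

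\section{Prerequisites}

\subsection{Compositions and words}

Fix $n\geq1$. We write $\alpha=[\alpha_1,\dots,\alpha_m]\models n$ when the
$\alpha_j$ are positive integers with sum $n$, and we put
\[
\cS(\alpha)=\{\alpha_1,\ \alpha_1+\alpha_2,\ \dots,\ \alpha_1+\dots+\alpha_{m-1}\}.
\]
A word or a filling of a diagram has \emph{content} $\alpha$ if it consists of
$\alpha_j$ copies of $j$ for $j=1,\dots,m$.

A composition $\beta\models n$ cuts a word of length $n$ into consecutive
\emph{blocks} of lengths $\beta_1,\beta_2,\dots$, numbered from the left. Thus
positions $i$ and $i+1$ share a block exactly when $i\notin\cS(\beta)$. The word
is \emph{$\beta$-sorted} if each of its blocks is weakly decreasing.

\subsection{Immaculate tableaux}

The diagram of $\alpha$ has $\alpha_j$ left-justified cells in its $j$th row from
the top.

\begin{Definition}
A filling of this diagram by positive integers is an \emph{immaculate tableau} of
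shape $\alpha$ if its rows weakly increase to the right and its first column
strictly increases downwards. The number of these with content $\beta$ is
$K_{\alpha,\beta}$.
\end{Definition}

The entries in row $j$ of an immaculate tableau are at least $j$. If shape and
content are both $\alpha$, the entries add up to $\sum_j j\alpha_j$, so row $j$
must be filled with $j$'s. Hence
\begin{equation}\label{eq:one}
K_{\alpha,\alpha}=1.
\end{equation}

\section{Modules for the dual immaculate basis}

After recalling the characteristic map and the modules $\cV_\alpha$, we compute
the rank of the sorting operators and draw the two consequences.

\subsection{Quasi-symmetric functions}

The degree $n$ part of the algebra $\Qsym$ has the monomial and fundamental bases
\cite{Ges}, indexed by compositions of $n$:
\[
M_\beta=\sum_{i_1<\dots<i_\ell}x_{i_1}^{\beta_1}\cdots x_{i_\ell}^{\beta_\ell},
\qquad
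F_\gamma=\sum_{\beta\,:\,\cS(\gamma)\subseteq\cS(\beta)}M_\beta .
\]
Let $\{H_\beta\}$ be the basis dual to $\{M_\beta\}$ in the algebra $\Nsym$ of
noncommutative symmetric functions. As in \cite{BBSSZ2}, the immaculate basis
$\{\fS_\alpha\}$ is defined by $H_\beta=\sum_\alpha K_{\alpha,\beta}\fS_\alpha$.
Transposing this change of basis, the dual immaculate functions are
\begin{equation}\label{eq:dual}
\fS^*_\alpha=\sum_{\beta\models n}K_{\alpha,\beta}M_\beta .
\end{equation}

\subsection{Representations of the $0$-Hecke algebra}

Let $\Bbbk$ be any field. The $\Bbbk$-algebra $H_n(0)$ has generators
$\pi_1,\dots,\pi_{n-1}$ and relations
\[
\pi_i^2=\pi_i,\qquad
\pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1},\qquad
\pi_i\pi_j=\pi_j\pi_i\quad(|i-j|>1).
\]
By \cite{N}, its irreducible modules are the one-dimensional modules $L_\gamma$,
for $\gamma\models n$, on which $\pi_i$ acts as $0$ if $i\in\cS(\gamma)$ and as
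$1$ if not. The \emph{characteristic} $\cF([V])$ of a finite dimensional module
$V$ is the sum of the $F_\gamma$ over its composition factors $L_\gamma$, counted
with multiplicity \cite{DKLT}.

For $\beta\models n$, define
\[
e_\beta=\Bigl(\prod_{i\notin\cS(\beta)}\pi_i\Bigr)^{n},
\]
where the indices in the product increase from left to right.

\begin{Lemma}\label{lem:coeff}
If $e_\beta$ acts on a finite dimensional module $V$ as a projection, then its
rank is the coefficient of $M_\beta$ in $\cF([V])$.
\end{Lemma}

\begin{proof}
On $L_\gamma$, the element $e_\beta$ acts as $1$ if
$\cS(\gamma)\subseteq\cS(\beta)$ and as $0$ otherwise. This scalar is the
coefficient of $M_\beta$ in $F_\gamma$. Summing over composition factors, the
coefficient of $M_\beta$ in $\cF([V])$ is the multiplicity of $1$ as an
eigenvalue of $e_\beta$ on $V$. For a projection, that multiplicity is the rank.
\end{proof}

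\subsection{Sorting $\cY$-words}

We now recall the construction of \cite{BBSSZ2}. For
$\alpha=[\alpha_1,\dots,\alpha_m]\models n$, let $\cM_\alpha$ have as a basis the
words of content $\alpha$, and let $\pi_i$ act on a word by putting the letters
in positions $i$ and $i+1$ in weakly decreasing order. The relations of $H_n(0)$
hold: the first and third are clear, and each side of the braid relation puts the
letters in positions $i,i+1,i+2$ in weakly decreasing order.

A word of content $\alpha$ is a \emph{$\cY$-word} if, for each $j<m$, its first
$j$ precedes its first $j+1$. In any other word some letter $j+1$ precedes every
$j$. This remains so after applying $\pi_i$, which never moves a letter to the
right of a smaller one. The words that are not $\cY$-words therefore span a
submodule $\cN_\alpha$, and the $\cY$-words form a basis of
\[
\cV_\alpha=\cM_\alpha/\cN_\alpha .
\]

\begin{Theorem}\label{thm:char}
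We have $\cF([\cV_\alpha])=\fS^*_\alpha$ for all $\alpha\models n$.
\end{Theorem}

This theorem and the next both rest on the following count.

\begin{Proposition}\label{prop:rank}
For all $\alpha,\beta\models n$, the element $e_\beta$ acts on $\cV_\alpha$ as a
projection of rank $K_{\alpha,\beta}$.
\end{Proposition}

\begin{proof}
On words, $e_\beta$ performs $n$ passes of bubble sort in each block: after $r$
passes, the first $r$ positions of a block hold its $r$ largest letters in weakly
decreasing order. So $e_\beta$ projects $\cM_\alpha$ onto the span of the
$\beta$-sorted words, and hence projects $\cV_\alpha$ onto the span of the
$\beta$-sorted $\cY$-words. It remains to count these.

Given a $\beta$-sorted word of content $\alpha$, write one $k$ in row $j$ for
each letter $j$ in block $k$, keeping the rows weakly increasing. This is a
bijection onto the fillings of shape $\alpha$ and content $\beta$ with weakly
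increasing rows; the inverse writes one $j$ in block $k$ for each $k$ in row $j$.
Row $j$ begins with the number of the block in which $j$ first occurs. Within a
block, $j+1$ comes before $j$. So the first $j$ precedes the first $j+1$ exactly
when it lies in a strictly earlier block, that is, when row $j$ begins with a
smaller entry than row $j+1$. Thus $\cY$-words correspond to immaculate tableaux.
\end{proof}

\begin{Example}
Take $\alpha=[3,4,2]$ and $\beta=[2,3,3,1]$. The operator $e_\beta$ sends the
$\cY$-words $11|212|323|2$ and $11|232|123|2$ to $11|221|332|2$ and
$11|322|321|2$, whose fillings are
\[
\ytableaushort{112,2234,33}
\qquad\text{and}\qquad
\ytableaushort{113,2234,23}\ .
\]
The first filling is immaculate. The second is not, and its word is zero in
$\cV_\alpha$.
\end{Example}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Lemma~\ref{lem:coeff} and Proposition~\ref{prop:rank},
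$\cF([\cV_\alpha])=\sum_\beta K_{\alpha,\beta}M_\beta$. This is \eqref{eq:dual}.
\end{proof}

We turn to the case $\beta=\alpha$.

\begin{Theorem}\label{thm:indec}
The module $\cV_\alpha$ is indecomposable for all $\alpha\models n$.
\end{Theorem}

\begin{proof}
The word $u=1^{\alpha_1}2^{\alpha_2}\cdots m^{\alpha_m}$ generates $\cV_\alpha$.
Indeed, any other word $w$ of content $\alpha$ has $w_i>w_{i+1}$ for some $i$, so
it is the image under $\pi_i$ of a lexicographically smaller word.

Since $u$ is an $\alpha$-sorted $\cY$-word, $e_\alpha u=u\neq0$. By
Proposition~\ref{prop:rank} and \eqref{eq:one}, it follows that
$e_\alpha\cV_\alpha=\Bbbk u$. A proper submodule $U$ does not contain $u$, so
\[
e_\alpha U\subseteq U\cap\Bbbk u=0 .
\]
Thus $e_\alpha$ kills every proper submodule but does not kill $\cV_\alpha$.
Hence $\cV_\alpha$ is not a sum of proper submodules.
\end{proof}

\begin{Remark}
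The last sentence says that $\cV_\alpha$ has a unique maximal submodule, a fact
obtained in \cite{CKNO} from its projective cover. In particular, every nonzero
quotient of $\cV_\alpha$ is indecomposable. As observed in \cite{CKNO}, the
extended Schur module of \cite{Searles} indexed by $\alpha$ is such a quotient.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BS}
J.~Bardwell and D.~Searles,
\emph{Weak Bruhat interval modules of finite-type $0$-Hecke algebras and
projective covers}, arXiv:2311.10068.

\bibitem{BBSSZ1}
C.~Berg, N.~Bergeron, F.~Saliola, L.~Serrano and M.~Zabrocki,
\emph{A lift of the Schur and Hall--Littlewood bases to non-commutative symmetric
functions}, Canad. J. Math. \textbf{66} (2014), 525--565.

\bibitem{BBSSZ2}
C.~Berg, N.~Bergeron, F.~Saliola, L.~Serrano and M.~Zabrocki,
\emph{Indecomposable modules for the dual immaculate basis of quasi-symmetric
functions}, Proc. Amer. Math. Soc. \textbf{143} (2015), 991--1000;
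arXiv:1304.1224.

\bibitem{CKNO}
S.-I.~Choi, Y.-H.~Kim, S.-Y.~Nam and Y.-T.~Oh,
\emph{The projective cover of tableau-cyclic indecomposable $H_n(0)$-modules},
arXiv:2008.06830.

\bibitem{DKLT}
G.~Duchamp, D.~Krob, B.~Leclerc and J.-Y.~Thibon,
\emph{Fonctions quasi-sym\'etriques, fonctions sym\'etriques non commutatives et
alg\`ebres de Hecke \`a $q=0$}, C. R. Acad. Sci. Paris \textbf{322} (1996),
107--112.

\bibitem{Ges}
I.~M.~Gessel,
\emph{Multipartite $P$-partitions and inner products of skew Schur functions},
Contemp. Math. \textbf{34} (1984), 289--317.

\bibitem{HST}
F.~Hivert, A.~Schilling and N.~M.~Thi\'ery,
\emph{The biHecke monoid of a finite Coxeter group and its representations},
Algebra Number Theory \textbf{7} (2013), 595--671.

\bibitem{KT}
D.~Krob and J.-Y.~Thibon,
\emph{Noncommutative symmetric functions IV: Quantum linear groups and Hecke
algebras at $q=0$}, J. Algebraic Combin. \textbf{6} (1997), 339--376.

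\bibitem{N}
P.~N.~Norton,
\emph{$0$-Hecke algebras}, J. Austral. Math. Soc. Ser. A \textbf{27} (1979),
337--357.

\bibitem{Sagan}
B.~E.~Sagan,
\emph{The Symmetric Group}, 2nd ed., Graduate Texts in Mathematics 203, Springer,
2001.

\bibitem{Searles}
D.~Searles,
\emph{Indecomposable $0$-Hecke modules for extended Schur functions},
arXiv:1906.04383.

\end{thebibliography}

\end{document}
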